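\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\e}{\varepsilon}
\newcommand{\Trees}{\mathrm{Trees}}
\newcommand{\Gs}{G^{\mathrm{sph}}}
\newcommand{\Gf}{G^{\mathrm{fin}}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}

\title[The recognition of ASH algebras]{Trees, Bott elements, and the recognition of approximately subhomogeneous C$^*$-algebras}
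\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that approximate subhomogeneity is not a Borel property: the separable ASH algebras form a complete analytic set, as do the AH algebras and the locally subhomogeneous algebras. This answers a question of Farah, Toms and T\"ornquist. It implies that none of these classes has an intrinsic characterization by countably many approximate conditions on finite sets of elements. Recognizing ASH algebras remains complete analytic among inductive limits of AH algebras, and also among liminal algebras. We further show that there is no Borel procedure which decomposes a given AH algebra into subhomogeneous pieces.
\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

To apply a classification theorem one has to recognize the objects that it covers. This is a serious matter in Elliott's program, where many of the important classes of C$^*$-algebras are defined by a construction, while the algebras one meets in practice arrive in some other form. The model solution is Bratteli's theorem \cite{Bra}: a separable C$^*$-algebra is an inductive limit of finite-dimensional algebras exactly when each of its finite subsets lies close to finite-dimensional subalgebras. Here we ask whether any comparable test exists for the three classes which succeeded the AF algebras.

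\begin{definition}
A C$^*$-algebra is \emph{subhomogeneous} if the dimensions of its irreducible representations have a finite bound. A separable C$^*$-algebra $A$ is
\begin{enumerate}
\item \emph{AH} if it is the inductive limit of a sequence of finite direct sums of algebras $PM_n(C(X))P$, where $X$ is a finite polyhedron and $P$ is a projection;
\item \emph{ASH} if it is the inductive limit of a sequence of subhomogeneous algebras;
\item \emph{locally subhomogeneous} if for all finite $F\subseteq A$ and $\e>0$, some subhomogeneous subalgebra of $A$ comes within $\e$ of every element of $F$.
\end{enumerate}
\end{definition}

Descriptive set theory makes the question precise. The separable C$^*$-algebras are parameterized by a standard Borel space $\Gamma$, introduced by Kechris \cite{KecC} and developed by Farah, Toms and T\"ornquist \cite{FTT}. A test which consists of countably many approximate conditions on finite tuples of elements defines a Borel subset of $\Gamma$. So does a Borel condition on the Elliott invariant or the Cuntz semigroup \cite{FTT2}. A definition which asks for the existence of an infinite object, such as an inductive system, yields only an analytic set. An analytic set is \emph{complete} if every analytic subset of a standard Borel space is its preimage under a Borel map. Such a set is not Borel, so the search for an infinite object cannot be eliminated from its definition.

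The complexity of the \emph{isomorphism} problem, the main subject of \cite{FTT}, has since been determined exactly \cite{EFPRTT,Sab}. The complexity of several \emph{recognition} problems was raised in \cite[Problem~9.5]{FTT}. The AF algebras and the nuclear algebras form Borel sets \cite{KecC}, as do the $\mathcal Z$-stable algebras \cite{FTT2} and the algebras of finite nuclear dimension \cite{Mem}. Another item of that problem, on the maximal tensor product, was recently answered positively by Kania \cite{Kan} and Shiner \cite{Shi}. Item (vi) asks whether the ASH algebras form a Borel set. Its authors proposed that descriptive complexity might distinguish this class from abstractly defined classes of nuclear algebras. Our main result answers that item.

\begin{theorem}\label{t.main}
The AH algebras, the ASH algebras, and the locally subhomogeneous algebras each form a complete analytic subset of $\Gamma$. In particular, none of these classes is Borel.
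\end{theorem}

\noindent
The closest earlier result we know is that of Dadarlat and Eilers \cite{DE}, who showed that an inductive limit of AH algebras need not be AH. Their example defeats one candidate test for AH algebras, the literal analogue of Bratteli's. Theorem~\ref{t.main} defeats every Borel test, for ASH as well as AH algebras. It also shows that replacing the inductive limit definition by the local one does not help. In particular, none of the three classes can be described by omitting countably many types, as many other classes of nuclear algebras are in \cite{Mem}.

The theorem follows from two independent constructions. Let $\Trees$ be the compact space of trees on $\N$. A tree is \emph{ill-founded} if it has an infinite branch, and the ill-founded trees form a complete analytic set.

\begin{theorem}\label{t.A}
There is a Borel assignment $T\mapsto A_T$ of unital separable C$^*$-algebras to trees such that:
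\begin{enumerate}
\item every $A_T$ is an inductive limit of AH algebras;
\item if $T$ is ill-founded, then $A_T$ is AH;
\item if $T$ is well-founded, then $A_T$ is not stably isomorphic to any ASH algebra.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t.C}
There is a Borel assignment $T\mapsto C_T$ of separable liminal C$^*$-algebras to trees such that:
\begin{enumerate}
\item every $C_T$ is an extension of $C_0(\R^4)$ by $C_0(Y_T)\otimes\cK$, where $Y_T$ is a locally finite CW complex of dimension at most three;
\item if $T$ is ill-founded, then $C_T$ is ASH;
\item if $T$ is well-founded, then $C_T$ is not locally subhomogeneous.
\end{enumerate}
\end{theorem}

\noindent
Thus no Borel class lies between the AH and the ASH algebras, and none lies between the ASH and the locally subhomogeneous algebras. The first statement makes Theorem~\ref{t.main} insensitive to the usual variations in the definition of an AH algebra.

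Several existence theorems of the subject, among them Kirchberg's embedding theorem, are shown in \cite{FTT} to have Borel versions. The existence of an inductive limit decomposition has none.

\begin{theorem}\label{t.select}
There is a Borel map $x\mapsto\gamma_x$ from $\N^\N$ to $\Gamma$ such that every $C^*(\gamma_x)$ is AH, but there are no Borel maps $\delta_n\colon\N^\N\to\Gamma$ such that, for every $x$, the algebras $C^*(\delta_n(x))$ form an increasing sequence of subhomogeneous subalgebras of $C^*(\gamma_x)$ with dense union.
\end{theorem}

Both constructions rest on a phenomenon going back to Voiculescu \cite{Voi}: a Bott element has rank zero in every finite-dimensional representation of a commutative algebra, but need not have rank zero in an approximate representation. For Theorem~\ref{t.A} we use it in the form found by Elliott and Loring \cite{EL}, that a Bott element can survive in an AF algebra. The algebra $A_T$ has infinitely many quotients $C(S^2)$. An ASH decomposition must give the Bott element rank zero in some neighbourhood of each of them, and we arrange that the sizes of these neighbourhoods bound a branch of $T$. For Theorem~\ref{t.C} we twist an approximate representation by a line bundle. Segal's description of connective $\mathrm K$-theory \cite{Seg,DN} then turns a subhomogeneous approximation into a trivialization of that bundle.

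Our examples are not simple. We do not decide whether the three classes become Borel when restricted to simple algebras, the case which motivated the question in \cite{FTT}.

Section~\ref{s.prelim} gives the upper bounds in Theorem~\ref{t.main} and two lemmas on inductive limits. Section~\ref{s.AF} constructs the AF algebras from which $A_T$ is assembled. Theorems~\ref{t.A}, \ref{t.select} and \ref{t.C} are proved in Sections~\ref{s.A}, \ref{s.select} and \ref{s.C}, respectively, and Section~\ref{s.problems} lists some remaining questions. We refer to \cite{Kec} for descriptive set theory and to \cite{Bla,Dav} for C$^*$-algebras.

\section{Parameters and inductive limits}\label{s.prelim}

We write $\N=\{1,2,\dots\}$, $\cK$ for the compact operators, and $A^+$ for the unitization of $A$. Homomorphisms of C$^*$-algebras are $*$-homomorphisms. A finite sequence of natural numbers is written $s=(s_1,\dots,s_m)$, and $|s|=m$. Sequences are compared coordinatewise. A \emph{tree} is a possibly empty set of finite sequences closed under initial segments.

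\subsection{The upper bounds}
Fix a separable infinite-dimensional Hilbert space $H$. Then $\Gamma=\mathcal B(H)^\N$, with the Borel structure of the weak operator topology, and $\gamma\in\Gamma$ stands for the C$^*$-algebra $C^*(\gamma)$ it generates. We use the following facts from \cite[\S\S2--3]{FTT}.
\begin{itemize}
\item Inclusion and equality of the algebras $C^*(\gamma)$ are Borel relations, and isomorphism is analytic.
\item Inductive limits, minimal tensor products, and dense sequences of projections can be computed by Borel maps.
\item A family of algebras with given generating sequences is realized, up to isomorphism, by a Borel map into $\Gamma$ whenever the norm of each rational $*$-polynomial in the generators is a Borel function of the parameter.
\end{itemize}

Quotients of subhomogeneous algebras are subhomogeneous. Hence an ASH algebra is the closure of an increasing union of subhomogeneous subalgebras. We call such a sequence of subalgebras an \emph{ASH decomposition}.

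\begin{prop}\label{p.analytic}
The AH algebras, the ASH algebras and the locally subhomogeneous algebras form analytic subsets of $\Gamma$.
\end{prop}

\begin{proof}
The irreducible representations of an algebra have dimension at most $d$ if and only if it satisfies the standard polynomial identity of degree $2d$ (see \cite[IV.1.4]{Bla}). So subhomogeneity is a Borel property. Being ASH and being locally subhomogeneous both assert that there is a sequence of subhomogeneous subalgebras satisfying further Borel conditions, and so they are analytic.

Up to isomorphism there are countably many building blocks for AH algebras. Fix a parameter for each. The inductive systems formed from these parameters make up a Borel set. The AH algebras are obtained by applying the Borel limit map to this set and closing under isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}, given Theorems~\ref{t.A} and \ref{t.C}]
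The three sets are analytic by Proposition~\ref{p.analytic}. The ill-founded trees are the preimage of each of the first two under $T\mapsto A_T$, and of the third under $T\mapsto C_T$.
\end{proof}

\subsection{Cores}
By a \emph{block} we mean a finite direct sum of algebras $M_k(C(X))$, with $X$ a finite polyhedron. A \emph{core} of a unital C$^*$-algebra is a dense subalgebra which is the union of an increasing sequence of blocks containing the unit. An algebra with a core is AH. Blocks are finitely generated, so a block contained in a core is contained in one term of its defining sequence.

\begin{lemma}\label{l.union}
Let $A_1\subseteq A_2\subseteq\cdots$ be unital subalgebras of $A$ with dense union. If they have cores $A_1^\circ\subseteq A_2^\circ\subseteq\cdots$, then $A$ has a core.
\end{lemma}

\begin{proof}
Recursively choose a term $D_n$ of the sequence defining $A_n^\circ$ which contains $D_{n-1}$ and the first $n$ terms of the sequences defining $A_1^\circ,\dots,A_n^\circ$. Then $\bigcup_nD_n$ is a core.
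\end{proof}

\begin{lemma}\label{l.perturb}
Let $F=\overline{\bigcup_nF_n}$ and $D=\overline{\bigcup_nD_n}$ be increasing unions of unital C$^*$-subalgebras, with each $F_n$ finite-dimensional. Given a unital homomorphism $\phi\colon F\to D$ and $\e>0$, there is a unitary $v\in D$ with $\|v-1\|<\e$ such that $v\phi(\bigcup_nF_n)v^*\subseteq\bigcup_nD_n$.
\end{lemma}

\begin{proof}
This is Bratteli's argument. A finite-dimensional subalgebra of $D$ can be conjugated into some $D_l$ by a unitary arbitrarily close to $1$, and this unitary can be chosen to commute with a given subalgebra of it that already lies in some $D_{l'}$ \cite[\S III.3]{Dav}. Apply this successively to the images of $F_1,F_2,\dots$, with distances to $1$ summing to less than $\e$. The products of these unitaries converge to the required $v$.
\end{proof}

\section{Bott elements in AF algebras}\label{s.AF}

We use Elliott's theorem \cite{Ell} in the following form. Between unital AF algebras, every positive unit-preserving map on $K_0$ is induced by a unital homomorphism, which is unique up to approximate unitary equivalence. If the map is an order isomorphism, the homomorphism can be taken to be an isomorphism.

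\subsection{An AF algebra with two cores}
Let $p\in C(S^2)\otimes\cK$ be a rank one projection representing the Hopf bundle, and let $p'$ be a constant rank one projection. Put $\beta=[p]-[p']$. Fix a dense sequence $(x_n)$ in $S^2$. Let $G$ be the limit of the system
\[
G_1=C(S^2),\qquad G_{n+1}=M_{2n}(G_n),\qquad
f\mapsto\diag(\underbrace{f,\dots,f}_{n},\underbrace{f(x_n),\dots,f(x_n)}_{n}).
\]
We regard $C(S^2)$ as a subalgebra of $G$.

The $n$-th connecting map multiplies rank by $2n$ and the Bott element by $n$. Every class of positive rank in $K^0(S^2)$ is the class of a bundle. Therefore $K_1(G)=0$ and
\[
K_0(G)=\Q[1]\oplus\Q\beta,\qquad K_0(G)^+=\{a[1]+b\beta:a>0\}\cup\{0\}.
\]
This is a dimension group, so it is the ordered $K_0$-group of a simple unital AF algebra \cite{EHS}.

By Goodearl's results \cite{Goo}, $G$ is simple because every tail of $(x_n)$ is dense, and it has real rank zero because the proportion of identity maps in the composite connecting maps tends to zero. Elliott and Gong \cite{EG} proved that simple unital real rank zero limits of blocks with spectra of dimension at most three are classified by $(K_0,K_0^+,[1],K_1)$. Hence $G$ is an AF algebra. It has a unique tracial state, since $K_0(G)$ has a unique state.

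So $G$ has two cores: $\Gs=\bigcup_nG_n$, which contains $C(S^2)$, and a union $\Gf$ of finite-dimensional algebras, which we now fix.

\subsection{Bott elements with positive sum}
The next proposition provides $m$ copies of $G$ in an AF algebra whose Bott elements add up to the class of a nonzero projection. This will prevent their spherical cores from fitting into one ASH decomposition, although any $m-1$ of them do fit.

\begin{prop}\label{p.gadget}
For each $m\in\N$ there are a unital AF algebra $E_m$, projections $q_1,\dots,q_m\in E_m$ with sum $1$, unital homomorphisms $\iota_i\colon G\to q_iE_mq_i$, and a nonzero projection $e\in E_m$, with the following properties.
\begin{enumerate}
\item $\sum_{i=1}^m(\iota_i)_*(\beta)=[e]$ in $K_0(E_m)$.
\item Let $J$ be a proper subset of $\{1,\dots,m\}$, let $F\subseteq G$ be finite, and let $\e>0$. Then there are a core $E^\circ$ of $E_m$ and unital homomorphisms $\iota_i'\colon G\to q_iE_mq_i$ such that $\|\iota_i'(a)-\iota_i(a)\|<\e$ for all $a\in F$ and $i\leq m$, and
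\[
\iota_i'(\Gs)\subseteq E^\circ\quad(i\in J),\qquad
\iota_i'(\Gf)\subseteq E^\circ\quad(i\notin J).
\]
\end{enumerate}
\end{prop}

\begin{proof}
The algebra $G^{\otimes m}$ is simple and AF with a unique tracial state $\tau$. So a nonzero element $x$ of $V=K_0(G^{\otimes m})$ is positive exactly when $\tau(x)>0$. The rational vector space $V$ has a basis consisting of the $2^m$ elementary tensors in $[1]$ and $\beta$, and $\tau$ vanishes on all of these except the class of the unit.

Let $R=\cK^+\otimes G^{\otimes m}$ and $E_m=M_m(R)$, and let $q_1,\dots,q_m$ be the diagonal matrix units. The maps $a\mapsto1\otimes a$ and $a\mapsto e_{11}\otimes a$ identify $K_0(E_m)=K_0(R)$ with $V\oplus V$. Now $\cK^+$ is the closure of the union of the algebras $M_n\oplus\C(1-1_n)$, and at stage $n$ the class $(x,y)$ has components $nx+y$ and $x$. It follows that
\begin{equation}\label{e.cone}
K_0(E_m)^+=\{(x,y):\tau(x)>0\}\cup\{(0,y):y\geq0\}.
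\end{equation}
Let $e$ be the projection $e_{11}\otimes1\in R$, placed in the first corner of $E_m$. Then $[e]=(0,[1])$, and $[q_i]=([1],0)$ for every $i$.

Let $\kappa_i\colon G\to q_iE_mq_i\cong R$ be the inclusion of the $i$-th tensor factor, and put $b_i=(\kappa_i)_*(\beta)$. These are distinct members of our basis of $V\oplus0$. The core
\[
E^{\mathrm{st}}=\bigcup_nM_m\big((M_n\oplus\C(1-1_n))\otimes G_n^{\otimes m}\big)
\]
contains $\kappa_i(\Gs)$ for every $i$. Put
\[
c_i=b_i\quad(i<m),\qquad c_m=[e]-\sum_{i<m}b_i.
\]
By \eqref{e.cone}, the map $a[1]+b\beta\mapsto a[q_i]+bc_i$ is positive. Let $\iota_i\colon G\to q_iE_mq_i$ be a unital homomorphism inducing it. Then (1) holds.

For (2), pick $j\notin J$. Define a linear map $\alpha$ on $V\oplus V$ by
\[
\alpha(b_i)=c_i\quad(i\neq j),\qquad\alpha(b_j)=b_m,
\]
letting it fix $0\oplus V$ pointwise and fix the other basis vectors of $V\oplus0$. Modulo $0\oplus V$, the vectors $\alpha(b_1),\dots,\alpha(b_m)$ span the same space as $b_1,\dots,b_m$. So $\alpha$ is invertible. It also preserves the functional $(x,y)\mapsto\tau(x)$. By \eqref{e.cone}, $\alpha$ is an order automorphism, and it fixes each $[q_i]$.

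Lift $\alpha$ to an automorphism $\theta$ of $E_m$. Since $\theta(q_i)$ is equivalent to $q_i$ for each $i$, we may compose with an inner automorphism and assume $\theta(q_i)=q_i$. For $i\neq j$, the maps $\theta\circ\kappa_i$ and $\iota_i$ into $q_iE_mq_i$ agree on $K_0$, so they are approximately unitarily equivalent in that corner. After composing $\theta$ with conjugation by a diagonal unitary, we therefore have
\[
\|\theta(\kappa_i(a))-\iota_i(a)\|<\e\qquad(a\in F,\ i\neq j).
\]
Let $E^\circ=\theta(E^{\mathrm{st}})$, which contains every $q_i$. For $i\in J$ let $\iota_i'=\theta\circ\kappa_i$. For $i\notin J$, obtain $\iota_i'$ by applying Lemma~\ref{l.perturb} to $\iota_i$ and the dense unions $\Gf\subseteq G$ and $q_iE^\circ q_i\subseteq q_iE_mq_i$.
\end{proof}

\section{The recognition problem for AH and ASH algebras}\label{s.A}

This section proves Theorem~\ref{t.A}.

\subsection{The algebras $A_T$}
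For a tree $T$ let
\[
\Sigma_T=\{s:|s|\geq1\text{ and there is no }t\in T\text{ with }|t|=|s|\text{ and }t\leq s\}.
\]
Write $E_s$ for $E_{|s|}$. A condition on $s_i$ is always understood to include the requirement $|s|\geq i$. Consider the algebra of bounded families
\[
\Pi_T=\prod_{i\in\N}C(S^2)\ \times\prod_{(i,k)\in\N^2}G\ \times\prod_{s\in\Sigma_T}E_s.
\]
We speak of its coordinates $i$, $(i,k)$ and $s$, treating the three index sets as disjoint.

Suppose that we are given unital homomorphisms $\iota_{s,i}\colon G\to q_iE_sq_i$ for $s\in\Sigma_T$ and $i\leq|s|$. Define homomorphisms into $\Pi_T$ as follows, all coordinates not mentioned being zero.
\begin{itemize}
\item For $a\in E_s$, the element $\nu_s(a)$ has coordinate $a$ at $s$.
\item For $a\in G$, the element $\mu_{i,k}(a)$ has coordinate $a$ at $(i,k)$, and coordinate $\iota_{s,i}(a)$ at each $s$ with $s_i=k$.
\item For $a\in C(S^2)$, the element $\sigma_i(a)$ has coordinate $a$ at $i$ and at $(i,k)$ for all $k$, and coordinate $\iota_{s,i}(a)$ at each $s$ with $|s|\geq i$.
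\end{itemize}
Since the $q_i$ are orthogonal, the ranges of $\sigma_i$ and $\mu_{i,k}$ are orthogonal to those of $\sigma_{i'}$ and $\mu_{i',k'}$ when $i\neq i'$.

\begin{definition}
Let $\iota_{s,i}$ be the map $\iota_i$ of Proposition~\ref{p.gadget} for $m=|s|$. Then $A_T$ is the C$^*$-subalgebra of $\Pi_T$ generated by $1$ and the ranges of all $\sigma_i$, $\mu_{i,k}$ and $\nu_s$.
\end{definition}

The next lemma allows any choice of the maps $\iota_{s,i}$. Fix finite sets $\Sigma^1\subseteq\Sigma^2\subseteq\cdots$ with union $\Sigma_T$. For $g\in\N^\N$ put
\[
\sigma_i^g(a)=\sigma_i(a)-\sum_{k<g(i)}\mu_{i,k}(a)\qquad(a\in C(S^2)).
\]

\begin{lemma}\label{l.stages}
Let $A_n$ be the linear span of $1$ and the ranges of $\sigma_i^g$, $\mu_{i,k}$ and $\nu_s$, for $i,k\leq n$ and $s\in\Sigma^n$. Then $A_n$ is a C$^*$-algebra, and
\begin{equation}\label{e.stage}
A_n\cong\C\oplus\bigoplus_{i\leq n}C(S^2)\oplus\bigoplus_{i,k\leq n}G\oplus\bigoplus_{s\in\Sigma^n}E_s.
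\end{equation}
The $A_n$ increase, and their union is dense in the C$^*$-algebra generated by $1$ and the ranges of all $\sigma_i$, $\mu_{i,k}$ and $\nu_s$.
\end{lemma}

\begin{proof}
For $i,k\leq n$ define
\begin{equation}\label{e.reduced}
\begin{aligned}
\bar\mu_{i,k}(a)&=\mu_{i,k}(a)-\sum_{s\in\Sigma^n,\ s_i=k}\nu_s(\iota_{s,i}(a)),\\
\bar\sigma_i(a)&=\sigma_i^g(a)-\sum_{g(i)\leq k\leq n}\bar\mu_{i,k}(a)-\sum_{s\in\Sigma^n,\ s_i\geq g(i)}\nu_s(\iota_{s,i}(a)).
\end{aligned}
\end{equation}
Then $\bar\mu_{i,k}$ is $\mu_{i,k}$ with the coordinates in $\Sigma^n$ set to zero. With $k_i=\max(g(i),n+1)$, the map $\bar\sigma_i$ retains from $\sigma_i$ exactly the coordinate $i$, the coordinates $(i,k)$ with $k\geq k_i$, and the coordinates $s\notin\Sigma^n$ with $s_i\geq k_i$.

So the maps $\bar\sigma_i$, $\bar\mu_{i,k}$ and $\nu_s$ (for $s\in\Sigma^n$) are injective homomorphisms with pairwise orthogonal ranges. These ranges span $A_n$ together with $1$, and they vanish at the coordinate $n+1$. This gives \eqref{e.stage}. The last assertion follows from the definition of $\sigma_i^g$.
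\end{proof}

\subsection{From a branch to a decomposition}

\begin{lemma}\label{l.ill}
If $T$ is ill-founded, then $A_T$ has a core.
\end{lemma}

\begin{proof}
Let $g$ be a branch of $T$. For $s\in\Sigma_T$, the set $J_s=\{i:s_i\geq g(i)\}$ is a proper subset of $\{1,\dots,|s|\}$, because $(g(1),\dots,g(|s|))\in T$.

Enumerate $\Sigma_T$ without repetition, and fix a dense sequence in $G$. For the $l$-th element $s$ of $\Sigma_T$, apply Proposition~\ref{p.gadget}(2) with $J=J_s$, with $\e=1/l$, and with $F$ the first $l$ terms of the dense sequence. We obtain a core $E_s^\circ$ and maps $\iota'_{s,i}$.

For fixed $i$ and $a\in G$, the norm of $\iota'_{s,i}(a)-\iota_{s,i}(a)$ tends to zero as $s$ leaves finite sets. So replacing $\iota_{s,i}$ by $\iota'_{s,i}$ changes each $\sigma_i(a)$ and $\mu_{i,k}(a)$ by an element of the closed span of the ranges of the $\nu_s$. The replacement therefore does not change the algebra generated. From now on we use the maps $\iota'_{s,i}$.

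Let $G_{i,k}^\circ$ be $\Gs$ if $k\geq g(i)$, and $\Gf$ otherwise. By construction,
\begin{equation}\label{e.compatible}
C(S^2)\subseteq G^\circ_{i,k}\ \text{ if }k\geq g(i),\qquad
\iota'_{s,i}(G^\circ_{i,k})\subseteq E_s^\circ\ \text{ if }s_i=k.
\end{equation}
Let $A_n$ be as in Lemma~\ref{l.stages}. Let $A_n^\circ$ be the linear span of
\[
1,\qquad\sigma_i^g(C(S^2)),\qquad\mu_{i,k}(G^\circ_{i,k}),\qquad\nu_s(E_s^\circ)\qquad(i,k\leq n,\ s\in\Sigma^n).
\]
Clearly $A_n^\circ\subseteq A_{n+1}^\circ$. By \eqref{e.reduced} and \eqref{e.compatible}, this span is unchanged when $\sigma_i^g$ and $\mu_{i,k}$ are replaced by $\bar\sigma_i$ and $\bar\mu_{i,k}$. So under \eqref{e.stage} it is a direct sum of cores of the summands, and hence it is a core of $A_n$. Now apply Lemma~\ref{l.union}.
\end{proof}

\subsection{From a decomposition to a branch}
We return to the original maps $\iota_{s,i}$. Let $\ev_s\colon A_T\to E_s$ be the coordinate map at $s$, which is surjective. We keep the same name for a homomorphism after tensoring with $\cK$.

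\begin{definition}\label{d.balanced}
A C$^*$-subalgebra $B\subseteq A_T\otimes\cK$ is \emph{$(i,k)$-balanced} if it contains projections $r,r'$ such that
\begin{enumerate}
\item $\|r-\sigma_i(p)\|<1/4$ and $\|r'-\sigma_i(p')\|<1/4$;
\item $\rank\pi(\ev_s(r))=\rank\pi(\ev_s(r'))$ for every $s\in\Sigma_T$ with $s_i\geq k$ and every finite-dimensional representation $\pi$ of $\ev_s(B)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l.balanced}
Let $(B_n)$ be an ASH decomposition of $A_T\otimes\cK$. For each $i$ there are $n$ and $k$ such that $B_n$ is $(i,k)$-balanced.
\end{lemma}

\begin{proof}
Choose projections $r,r'\in\bigcup_nB_n$ satisfying (1). They are equivalent to $\sigma_i(p)$ and $\sigma_i(p')$. Since $p$ and $p'$ are both full in $C(S^2)\otimes\cK$, the projections $r$ and $r'$ generate the same closed ideal of $A_T\otimes\cK$. A projection at distance less than $1$ from a closed ideal belongs to it. So for large $n$, they generate the same closed ideal of $B=B_n$. Fix such an $n$, and let $d$ bound the dimensions of the irreducible representations of $B$.

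Suppose that (2) fails for every $k$. Passing to irreducible summands and padding with zeros, we find $s^k\in\Sigma_T$ with $s^k_i\geq k$ and homomorphisms $\pi_k\colon B\to M_d$ such that
\[
\|\pi_k(b)\|\leq\|\ev_{s^k}(b)\|\quad(b\in B),\qquad\rank\pi_k(r)\neq\rank\pi_k(r').
\]
Let $\pi$ be the pointwise limit of the $\pi_k$ along a free ultrafilter $\omega$. Then $\rank\pi(r)\neq\rank\pi(r')$. Moreover $\pi$ vanishes on $B\cap I$, where $I$ is the closed ideal
\[
I=\{x\in A_T\otimes\cK:\lim_{k\to\omega}\|\ev_{s^k}(x)\|=0\}.
\]

By Lemma~\ref{l.stages}, $A_T$ is the closed linear span of $1$ and the ranges of the maps $\sigma_j$, $\mu_{j,l}$ and $\nu_t$. Since $s_i^k\to\infty$, the ranges of $\mu_{i,l}$ and $\nu_t$, tensored with $\cK$, lie in $I$. For $j\neq i$ the ranges of $\sigma_j$ and $\mu_{j,l}$ are orthogonal to that of $\sigma_i$. Hence, modulo $I$, the corner of $A_T\otimes\cK$ cut out by $\sigma_i(p)$ is the image of $p(C(S^2)\otimes\cK)p\cong C(S^2)$. In particular it is commutative. The same holds for $\sigma_i(p')$, and so for the equivalent projections $r$ and $r'$.

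Thus $\pi(rBr)$ and $\pi(r'Br')$ are commutative. In each irreducible summand of $\pi$, both $r$ and $r'$ therefore have rank at most one. As they generate the same ideal of $B$, one of them vanishes there exactly when the other does. So $\rank\pi(r)=\rank\pi(r')$, a contradiction.
\end{proof}

\begin{lemma}\label{l.branch}
Let $(B_n)$ be an ASH decomposition of $A_T\otimes\cK$, and let $f\in\N^\N$. Suppose that for each $i$ some $B_{n_i}$ is $(i,f(i))$-balanced. Then $T$ has a branch $g\leq f$.
\end{lemma}

\begin{proof}
Suppose not. The nodes of $T$ bounded by $f$ form a finitely branching tree, which is finite by K\"onig's lemma. So $s=(f(1),\dots,f(m))$ belongs to $\Sigma_T$ for some $m$.

For $i\leq m$ let $r_i,r_i'\in B_{n_i}$ be as in Definition~\ref{d.balanced}. The algebras $D_n=\ev_s(B_n)$ form an ASH decomposition of $E_m\otimes\cK$. Choose a projection $e'\in\bigcup_nD_n$ equivalent to the nonzero projection $e$. By Proposition~\ref{p.gadget}(1),
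\[
\sum_{i=1}^m\big([\ev_s(r_i)]-[\ev_s(r_i')]\big)=[e']
\]
in $K_0(E_m\otimes\cK)$. By continuity of $K_0$, this equation holds in $K_0(D_n)$ for some $n\geq n_1,\dots,n_m$ with $e'\in D_n$.

Let $\pi$ be an irreducible representation of $D_n$ with $\pi(e')\neq0$. It is finite-dimensional, so rank in $\pi$ defines a homomorphism $K_0(D_n)\to\Z$. This homomorphism is positive on the right side of the equation. It vanishes on each summand on the left, because $\pi$ restricts to a finite-dimensional representation of $\ev_s(B_{n_i})$ and $s_i=f(i)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.A}]
Part (1) follows from Lemma~\ref{l.stages}, and (2) is Lemma~\ref{l.ill}. If $A_T$ is stably isomorphic to an ASH algebra, then $A_T\otimes\cK$ is ASH, and $T$ has a branch by Lemmas~\ref{l.balanced} and \ref{l.branch}. This proves (3).

It remains to give Borel parameters. The set $\Sigma_\emptyset$ consists of all nonempty sequences. Represent each factor of $\Pi_\emptyset$ faithfully and unitally on a separable Hilbert space, and identify $H$ with the direct sum of these spaces. Let $z_T$ be the projection onto the summands which occur in $\Pi_T$. Whether $s\in\Sigma_T$ depends on finitely many nodes, so $T\mapsto z_T$ is strongly continuous. If $(a_n)$ generates $A_\emptyset$, then $\gamma_T=(z_Ta_n)_n$ is a Borel function of $T$, and $C^*(\gamma_T)=A_T$.
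\end{proof}

\section{The failure of Borel selection}\label{s.select}

The bound in Lemma~\ref{l.branch} lets us compute a branch from a decomposition.

\begin{proof}[Proof of Theorem~\ref{t.select}]
There is a closed subset of $\N^\N\times\N^\N$ with all vertical sections nonempty and with no Borel uniformization \cite[18.17]{Kec}. Equivalently, there is a continuous family $(T_x)_{x\in\N^\N}$ of ill-founded trees for which no Borel function selects a branch. Put $\gamma_x=\gamma_{T_x}$. Each $C^*(\gamma_x)$ is AH.

Suppose that Borel maps $\delta_n$ as in the theorem exist. The algebras $B_n(x)=C^*(\delta_n(x))\otimes M_n$ form an ASH decomposition of $A_{T_x}\otimes\cK$. We claim that
\[
S=\{(x,i,n,k):B_n(x)\text{ is }(i,k)\text{-balanced}\}
\]
is coanalytic. Close projections have equal ranks in every representation, so $r$ and $r'$ may be sought in a Borel enumeration of a dense set of projections of $B_n(x)$. A representation of $\ev_s(B_n(x))$ on $\C^d$ is coded by the images of the generators. A sequence of matrices is such a code exactly when the norm of each rational $*$-polynomial in it is at most the corresponding norm in $\ev_s(B_n(x))$. This is a Borel condition, and the ranks of $r$ and $r'$ are Borel functions of $x$ and the code. So the only uncountable quantifier in Definition~\ref{d.balanced} is universal, which proves the claim.

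By Lemma~\ref{l.balanced}, for every $(x,i)$ there is $(n,k)$ with $(x,i,n,k)\in S$. By the number uniformization property of coanalytic sets \cite[35.1]{Kec}, such a pair can be chosen by a Borel function. Let $f_x(i)$ be its second coordinate. By Lemma~\ref{l.branch}, $T_x$ has a branch bounded by $f_x$. A node bounded by $f_x$ lies on such a branch exactly when it has extensions in $T_x$ of every greater length bounded by $f_x$. So the leftmost such branch is a Borel function of $x$, contrary to the choice of the trees.
\end{proof}

\section{Locally subhomogeneous algebras}\label{s.C}

We now prove Theorem~\ref{t.C}. First we code the branches of a tree by the trivializations of a line bundle.

\subsection{Line bundles}
The descriptive complexity of the cohomology of non-compact spaces is the subject of \cite{BLP}. We need only the following explicit construction.

\begin{lemma}\label{l.bundle}
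There are a countable two-dimensional CW complex $W$, a Hermitian line bundle $L$ on $W$, and subcomplexes $W_T$ containing the $1$-skeleton, such that:
\begin{enumerate}
\item for each cell of $W$, the set of trees $T$ for which it belongs to $W_T$ is clopen;
\item if $T$ is ill-founded, then $L$ is trivial on $W_T$;
\item if $T$ is well-founded, then no nonzero tensor power of $L$ is trivial on $W_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a $2$-adic integer $\alpha$ which is not rational, and integers $\alpha_n\equiv\alpha\pmod{2^n}$. For every finite sequence $t$ take variables $x_t$, $z_t$ and $y_{t,n}$ ($n\in\N$). Write $tj$ for $t$ followed by $j$. For a tree $T$ and an integer $\ell$ consider the system of equations
\begin{align}
x_\emptyset&=\ell,\label{e.root}\\
z_t-\alpha_nx_t+\sum_{j\leq n}(\alpha_n-\alpha_j)x_{tj}-2^ny_{t,n}&=0\qquad\text{for all $t$ and $n$},\label{e.step}\\
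x_t&=0\qquad\text{for all }t\notin T.\label{e.tree}
\end{align}

If $T$ has a branch, the system with $\ell=1$ has a solution in integers. For $t$ off the branch, set $x_t=z_t=y_{t,n}=0$. If $t$ and $tj$ are on the branch, set $x_t=1$ and $z_t=\alpha_j$, and let $y_{t,n}$ be $(\alpha_j-\alpha_n)/2^n$ for $n<j$ and $0$ for $n\geq j$.

Conversely, suppose that the system has an integer solution with $\ell\neq0$. If $x_{tj}=0$ for all $j$, then \eqref{e.step} gives $z_t=\alpha x_t$ in the $2$-adic integers, so $x_t=0$. Thus every $t$ with $x_t\neq0$ has an immediate successor with the same property. By \eqref{e.root} and \eqref{e.tree}, $T$ has a branch.

Let $W$ have one vertex, one loop for each variable, and one $2$-cell for each equation of the system for the empty tree. Attach each $2$-cell along a word whose exponent sums are the coefficients on the left side of its equation. Obtain $W_T$ by omitting the cells of the equations $x_t=0$ with $t\in T$. Then (1) holds.

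Let $c$ be the cellular $2$-cocycle which is $1$ on the cell of \eqref{e.root} and $0$ on all others, and let $L$ have first Chern class $[c]$. A cellular $1$-cochain is an arbitrary assignment of integers to the variables. So $\ell c$ is a coboundary on $W_T$ exactly when the system for $T$ and $\ell$ has a solution. Line bundles on a CW complex are classified by their first Chern classes, and (2) and (3) follow.
\end{proof}

Write $W$ as an increasing union of nonempty finite subcomplexes $W^n$, and put
\[
Y=\bigcup_nW^n\times[n,n+1],\qquad Y_T=Y\cap(W_T\times[1,\infty)).
\]
These are locally finite complexes of dimension at most three, and the height function $h\colon Y\to[1,\infty)$ is proper. We pull $L$ back to $Y$ without changing its name. For each $n\in\N$ the \emph{tail} $\{y\in Y_T:h(y)\geq n\}$ is a mapping telescope for $W_T$, so its projection to $W_T$ is a homotopy equivalence.

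\subsection{The algebras $C_T$}
View $\R^4$ as $S^4\setminus\{\infty\}$, and let $\xi_1,\dots,\xi_5$ be the coordinate functions on $S^4\subseteq\R^5$. With anticommuting self-adjoint unitaries $u_1,\dots,u_5\in M_4$, put
\[
b=\tfrac12\Big(1+\sum_j\xi_ju_j\Big)\in M_4(C(S^4)).
\]
This is a projection, and $[b]-[b(\infty)]$ generates $K_0(C_0(\R^4))$. Linear maps on $C_0(\R^4)$ are extended unitally to $C(S^4)$, and entrywise to matrices.

Let $P\in M_4(C(\T^4))$ be the pullback of $b$ along a degree one map $\T^4\to S^4$. It acts on
\[
H_0=L^2(\T^4,\C^4)=\ell^2(\Z^4,\C^4).
\]
Put $H_+=PH_0$ and $H_-=(1-P)H_0$. For $t\geq1$ and $f\in C_0(\R^4)$, let $\lambda_t(f)$ be multiplication by $n\mapsto f(n/t)$ on $\ell^2(\Z^4,\C^4)$. This operator is compact and depends norm continuously on $t$. Since $f$ is uniformly continuous, $\lambda_t(f)$ asymptotically commutes with translations as $t\to\infty$, and hence with $P$. So the compressions
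\[
\phi_t^\pm\colon C_0(\R^4)\to\cK(H_\pm)
\]
of $\lambda_t$ are asymptotically multiplicative.

For large $t$, let $e_t^\pm$ be the projection obtained from the approximate projection $\phi_t^\pm(b)$ by functional calculus. It differs from $b(\infty)$ by a compact operator. Let $\ell$ be the index of the Fredholm operator
\begin{equation}\label{e.index}
b(\infty)\colon e_t^+H_+^4\to b(\infty)H_+^4.
\end{equation}
This is the image of $[P]\otimes([b]-[b(\infty)])$ under the Connes--Higson asymptotic morphism $g\otimes f\mapsto g\lambda_t(f)$ on $C(\T^4)\otimes C_0(\R^4)=C_0(T^*\T^4)$. That morphism induces the Atiyah--Singer index map \cite{CH,Hig}. Hence $\ell=\pm\int_{\T^4}\operatorname{ch}(P)=\pm1$. We use only that $\ell\neq0$.

Let $\cH$ be the Hilbert bundle over $Y$ with fibres
\[
\cH_y=(H_+\otimes L_y)\oplus H_-.
\]
Its transition functions are norm continuous, so it is trivial by Kuiper's theorem \cite{Kui}. Let $I_T\cong C_0(Y_T)\otimes\cK$ be the algebra of continuous sections of $\cK(\cH)$ over $Y_T$ which vanish at infinity. For $f\in C_0(\R^4)$ define a bounded continuous section over $Y_T$ by
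\[
\phi(f)_y=\big(\phi^+_{h(y)}(f)\otimes1\big)\oplus\phi^-_{h(y)}(f).
\]
Since $h$ is proper, $\phi$ is a homomorphism modulo $I_T$. It is isometric modulo $I_T$ because $\|\lambda_t(f)\|\to\|f\|$.

\begin{definition}
$C_T=\phi(C_0(\R^4))+I_T$.
\end{definition}

This is a separable C$^*$-algebra with $C_T/I_T\cong C_0(\R^4)$. Its irreducible representations are characters and point evaluations onto the algebras $\cK(\cH_y)$. So it is liminal.

\begin{lemma}\label{l.Cill}
If $T$ is ill-founded, then $C_T$ is ASH.
\end{lemma}

\begin{proof}
A unitary trivialization of $L$ on $Y_T$ identifies every $\cH_y$ with $H_0$. Put $\lambda(f)_y=\lambda_{h(y)}(f)$. Then $\lambda$ is a homomorphism and $\phi(f)-\lambda(f)\in I_T$. Let $Q_n$ be the projection of $\ell^2(\Z^4,\C^4)$ onto the functions supported in $[-n,n]^4$. It has finite rank and commutes with each $\lambda_t(f)$. The algebras
\[
\lambda(C_0(\R^4))+C_0(Y_T,Q_n\cK(H_0)Q_n)
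\]
are extensions of commutative algebras by homogeneous ones, so they are subhomogeneous. They increase, and their union is dense in $C_T$.
\end{proof}

\subsection{Commuting elements and determinant lines}
For the converse we need two lemmas. The first says that Voiculescu's phenomenon does not occur in algebras with a fixed bound on the dimensions of irreducible representations.

\begin{lemma}\label{l.flow}
For $d\in\N$ and $0<\e<1$ there is $\delta>0$ with the following property. Let $B$ be a C$^*$-algebra whose irreducible representations have dimension at most $d$. Let $a_1,\dots,a_5\in B$ be self-adjoint, with $\|a_j\|\leq2$ and $\|[a_j,a_k]\|<\delta$ for all $j,k$. Then there are commuting self-adjoint $c_1,\dots,c_5\in B$ with $\|c_j-a_j\|\leq\e$.
\end{lemma}

\begin{proof}
Give the space of $5$-tuples of self-adjoint $d\times d$ matrices the Hilbert--Schmidt norm $|\cdot|$, and consider the polynomial
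\[
\Phi(x)=\tfrac14\sum_{j,k}\big|[x_j,x_k]\big|^2.
\]
Its negative gradient flow is
\begin{equation}\label{e.flow}
\dot x_j=-\sum_k[x_k,[x_k,x_j]].
\end{equation}
By the gradient inequality of \L ojasiewicz \cite{Loj} and compactness, there are $\eta,c>0$ and $0<\vartheta<1$ such that $|\nabla\Phi(x)|\geq c\,\Phi(x)^\vartheta$ whenever $\max_j\|x_j\|\leq3$ and $\Phi(x)\leq\eta$. Along a nonconstant trajectory in this region,
\[
-\frac{d}{dt}\Phi^{1-\vartheta}\geq(1-\vartheta)c\,|\dot x|,\qquad
-\frac d{dt}\Phi\geq c^2\Phi^{2\vartheta}.
\]
Consider trajectories which start with $\|x_j\|\leq2$ and $\|[x_j,x_k]\|<\delta$. If $\delta$ is small, the first inequality shows that they have length at most $\e$ and never leave the region. By the second, $\Phi$ tends to zero uniformly along them. By the first again, their lengths after time $t$ tend to zero uniformly as $t\to\infty$.

Now solve the polynomial equation \eqref{e.flow} in the self-adjoint part of $B$, with initial value $(a_j)$. Each homomorphism $B\to M_d$ carries the solution to one of these trajectories, and such homomorphisms, not required to be unital, determine the norm of $B$. So the solution stays within $\e$ of its initial value, exists for all time, and converges in norm to a commuting tuple.
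\end{proof}

Let $Z$ be a tail of $Y_T$. Suppose that $e=(e_y)_{y\in Z}$ is a norm continuous family of projections on $\cH_y^4$ with each $e_y-b(\infty)$ compact. Then
\[
b(\infty)\colon e_y\cH_y^4\to b(\infty)\cH_y^4
\]
is a continuous family of Fredholm operators. Let $\Det(e)$ be its determinant line bundle on $Z$. Homotopic families have isomorphic determinant line bundles. In particular $\Det(e)\cong\Det(e')$ if $\|e_y-e_y'\|<1$ for all $y$.

\begin{lemma}\label{l.det}
Let $\rho$ be a homomorphism from $C_0(\R^4)$ to the bounded continuous sections of $\cK(\cH)$ over $Z$. Then $\Det(\rho(b))$ is trivial.
\end{lemma}

\begin{proof}
After trivializing $\cH$, we may view $\rho$ as a continuous map from $Z$ to the space $\Hom(C_0(\R^4),\cK)$ with the point-norm topology. For a finite connected pointed complex $(X,x_0)$, the homotopy groups of $\Hom(C_0(X\setminus\{x_0\}),\cK)$ are the reduced connective $\mathrm K$-homology groups of $X$ \cite{Seg,DN}. For $X=S^4$ these vanish in degrees less than four. Since $\dim Z\leq3$, our map is homotopic to a constant one. So $\rho(b)$ is homotopic to a constant family.
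\end{proof}

\begin{lemma}\label{l.Cwell}
If $C_T$ is locally subhomogeneous, then $T$ is ill-founded.
\end{lemma}

\begin{proof}
Let $\e=10^{-3}$, and consider the self-adjoint contractions $X_j=\phi(\xi_j)\in C_T^+$. By hypothesis there are a unital subhomogeneous subalgebra $B\subseteq C_T^+$ and self-adjoint $a_j\in B$ with $\|a_j-X_j\|<\e$. Let $d$ bound the dimensions of the irreducible representations of $B$, and let $\delta$ be given by Lemma~\ref{l.flow}.

The quotient $C_T^+/I_T=C(S^4)$ is commutative. So the sections $[a_j,a_k]$ vanish at infinity, as do $\sum_jX_j^2-1$ and $\phi(b)^2-\phi(b)$. Choose a tail $Z=\{y\in Y_T:h(y)\geq n\}$ on which the commutators have norm less than $\delta$ and the other two sections have norm less than $\e$. From now on all sections are restricted to $Z$.

Lemma~\ref{l.flow}, applied to the restriction of $B$, gives commuting self-adjoint sections $c_j$ with $\|c_j-X_j\|<2\e$. Then $\|\sum_jc_j^2-1\|<22\e$, so their joint spectrum lies within $22\e$ of $S^4$. Radial projection and functional calculus give a unital homomorphism $\rho$ on $C(S^4)$ with $\|\rho(\xi_j)-X_j\|<24\e$. Modulo compact-valued sections, $\rho$ is evaluation at a point of $S^4$ within $24\sqrt5\,\e$ of $\infty$. Composing with a small rotation of the sphere, we may assume that this point is $\infty$, and that
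\[
\|\rho(\xi_j)-X_j\|<100\e\qquad(j\leq5).
\]
Now $\rho$ maps $C_0(\R^4)$ to compact-valued sections. By Lemma~\ref{l.det}, $\Det(\rho(b))$ is trivial.

The projection obtained from $\phi(b)$ by functional calculus is
\[
e_y=\big(e^+_{h(y)}\otimes1\big)\oplus e^-_{h(y)}.
\]
We have $\|e-\rho(b)\|\leq2\e+250\e<1$, so $\Det(e)$ is trivial too.

On the other hand, deforming $h$ linearly to the constant $n$ gives a homotopy from $e$ to the family $(e_n^+\otimes1)\oplus e_n^-$. The corresponding Fredholm family is the direct sum of a constant operator and the operator \eqref{e.index} tensored with the identity of $L$. Its determinant line bundle is $L^{\otimes\ell}$. So $L^{\otimes\ell}$ is trivial on $Z$, and therefore on $W_T$. Since $\ell\neq0$, Lemma~\ref{l.bundle} shows that $T$ is ill-founded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.C}]
Part (1) holds by construction, and (2) and (3) are Lemmas~\ref{l.Cill} and \ref{l.Cwell}. The algebra $C_T$ is the restriction of $C_\emptyset$ to the closed subset $Y_T$ of $Y=Y_\emptyset$. For a fixed element of $C_\emptyset$, the norm of its restriction is the supremum of its norms over the cells of $Y_T$. This is a Borel function of $T$ by Lemma~\ref{l.bundle}(1). Restricting a fixed generating sequence of $C_\emptyset$ therefore gives a Borel assignment.
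\end{proof}

\section{Final remarks and questions}\label{s.problems}

Each of our two families consists of quotients of one algebra, $A_\emptyset$ or $C_\emptyset$. So the full difficulty of the recognition problem already appears when one asks which quotients of a single liminal algebra are ASH.

Both proofs use commutative quotients to constrain an unknown subhomogeneous subalgebra. This tool is not available in a simple infinite-dimensional algebra, and the following remains of \cite[Problem~9.5(vi)]{FTT}.

\begin{problem}
Do the simple unital ASH algebras form a Borel set? What about the simple unital AH algebras?
\end{problem}

Theorem~\ref{t.C} shows that local approximation by members of a Borel class need not be a Borel property. It does not decide the next question, which is part of \cite[Problem~9.5(v)]{FTT}, because all our examples have finite nuclear dimension.

\begin{problem}
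Is having locally finite nuclear dimension a Borel property?
\end{problem}

Finally, each $A_T$ is obtained from subhomogeneous algebras by taking inductive limits twice.

\begin{problem}
Is every separable locally subhomogeneous C$^*$-algebra an inductive limit of ASH algebras? If not, at which ordinal does the process of taking iterated inductive limits of subhomogeneous algebras stop producing new algebras?
\end{problem}

\end{document}
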